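# A two-sided Lusternik–Schnirelmann theorem for singular Riemannian foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurder and Töben proved that the essential transverse category of a regular Riemannian foliation is a lower bound for the number of critical leaf closures of a basic function. We prove a stronger lower bound, valid for all singular Riemannian foliations. We also prove a converse: the bound is attained up to a factor depending only on the dimension of the space of leaf closures. The improvement is large already for regular foliations. In codimension $q$ there are examples where the Hurder–Töben bound is at most $4$, while ours exceeds $2^{q/\sqrt{8\log_2q}}$ and is correct within a factor of $2$.

## 1. Results

Let $\mathcal F$ be a singular Riemannian foliation of a closed connected Riemannian manifold $M$ [Mo]. Its leaves need not be closed. It is *regular* if all leaves have the same dimension. Let $X$ be the space of leaf closures, and put $d=\dim X$. A function is *basic* if it is constant on leaves. Let $\operatorname{Crit}(\mathcal F)$ be the least number of critical leaf closures of a basic $C^1$ function.

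The *transverse category* $\operatorname{cat}(\mathcal F)$ is the least number of saturated open sets covering $M$, each of which can be moved into one leaf by a smooth homotopy through maps sending leaves into leaves. Replacing "one leaf" by "one leaf closure" gives the *essential transverse category* $\operatorname{cat}^e(\mathcal F)$. Contractible spaces have category $1$.

The space $X$ has a canonical finite stratification by connected manifolds (§2). For a compact group action, the strata are the components of the orbit type strata. We use the following notation.

- A *vertex* is a stratum of dimension $0$.
- $\alpha$ is the number of closed strata.
- $\mathcal B$ is the set of positive-dimensional strata whose closure contains no other positive-dimensional stratum, and $\beta=|\mathcal B|$.

### Previous results

For regular $\mathcal F$, Hurder and Töben [HT, Theorems 1.1, 1.4 and 8.5] proved
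$$\alpha\le \operatorname{cat}^e(\mathcal F)\le\operatorname{Crit}(\mathcal F).\tag{1}$$
They also proved that $\operatorname{cat}^e(\mathcal F)$ is finite, and that it equals $\operatorname{cat}(\mathcal F)$ when the latter is finite. This extended work of Colman and Macías-Virgós [CM] on compact leaves and of Marzantowicz [Mar] on group actions. It is the best general lower bound I know of.

Upper bounds in terms of strata are known for the categories [Mar, HT, HT2], but they do not produce functions with few critical leaf closures. For the foliation by points, Takens [Ta] constructed a function with at most $\dim M+1$ critical points.

An unpublished preprint of Wolak on critical leaves of singular foliations is listed in [HT]. I have not seen it, so I claim no priority for the bare inequality $\operatorname{cat}^e\le\operatorname{Crit}$ in the singular case.

### New results

Let $\mathcal G$ be the group of diffeomorphisms of $M$ that are smoothly isotopic to the identity through diffeomorphisms permuting the leaves. We identify subsets of $X$ with their preimages in $M$.

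**Definition.** A finite set $C\subset X$ is *engulfing* if, for every choice of open neighbourhoods $U_c\subset X$ of its points, there are $h_c\in\mathcal G$ with $X=\bigcup_{c\in C}h_c(U_c)$. The *tubular category* $\operatorname{tcat}(\mathcal F)$ is the least size of an engulfing set.

This is a foliated version of the classical covering number by balls. Related equivariant tubular covers appear in [FM]. It matters that each centre $c$ is used only once, because vertices cannot be moved.

**Theorem A.** *For every singular Riemannian foliation of a closed connected manifold:*

1. *The critical set of a basic $C^1$ function is infinite or engulfing, and*
$$\max\{\alpha,\operatorname{cat}^e(\mathcal F)\}\le\operatorname{tcat}(\mathcal F)\le\operatorname{Crit}(\mathcal F).$$
2. *There is a smooth basic function with at most $\alpha+d\beta$ critical leaf closures.*
3. *One has $\beta\le 3^{16(d-1)^2}\alpha$. If there are no vertices, then $\beta=\alpha$.*

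*Consequently*
$$\operatorname{tcat}(\mathcal F)\le\operatorname{Crit}(\mathcal F)\le 3^{16d^2}\operatorname{tcat}(\mathcal F),$$
*and the factor can be replaced by $d+1$ if there are no vertices.*

For the foliation by points, $\alpha=\beta=1$ and part 2 is Takens's bound, which is attained by tori. For regular foliations, (1) and Theorem A give a converse to the Hurder–Töben theorem itself:
$$\operatorname{Crit}(\mathcal F)\le3^{16d^2}\operatorname{cat}^e(\mathcal F).\tag{2}$$

**Theorem B.** *Let $m\ge1$, $q=2^{2m+1}$ and $N=2^{\binom{2m}{m}}$, so that $N\ge2^{q/\sqrt{8\log_2q}}$. There is a regular Riemannian foliation of codimension $q$, with compact leaves, on a closed connected manifold, such that*
$$\operatorname{cat}^e(\mathcal F)=\operatorname{cat}(\mathcal F)\le4,\qquad N+2\le\operatorname{tcat}(\mathcal F)\le\operatorname{Crit}(\mathcal F)\le2N+2.$$

Thus the factor in (2) must grow almost exponentially. I do not determine its optimal value.

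## 2. Strata and vector fields

We use the following published facts.

**(F1)** The leaf closures form a singular Riemannian foliation [AR]. They are equidistant compact submanifolds, so $M\to X$ is a submetry. Small tubes about them give smooth basic bump functions and partitions of unity.

**(F2)** Let $L$ be a leaf closure, $x\in L$ and $V=\nu_xL$. Intersecting nearby leaf closures with a small ball in $V$, via $\exp_x$, and extending by scaling partitions $V$ into compact equidistant *slice leaves*. One of them is $\{0\}$. Smooth basic functions on a small tube about $L$ correspond, by restriction, to smooth functions on the ball that are constant on slice leaves [MR, Theorem A and §3.3].

**(F3)** On such a tube, the maps $\exp v\mapsto\exp\lambda v$, $0\le\lambda\le1$, send leaves of $\mathcal F$ into leaves [Mo, Ch. 6; AR, §§2.2, 4].

If $f$ is basic and $C^1$, then $|\nabla f|$ is its pointwise Lipschitz constant, which is basic by (F1). By polarization, $\langle\nabla f,\nabla b\rangle$ is basic whenever $f$ and $b$ are.

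**Lemma 2.1.** *Let $V_0$ be the set of $v\in V$ for which $\{v\}$ is a slice leaf. Then $V_0$ is a linear subspace, and its translations permute the slice leaves. It contains $\nabla f(x)$ for every basic $C^1$ function $f$. Each of its elements is the gradient at $x$ of a smooth basic function.*

*Proof.* If $v\in V_0$, then $|\cdot-v|^2$ and $|\cdot|^2$ are constant on slice leaves, and hence so is $\langle v,\cdot\rangle$. Conversely, if $\langle v,\cdot\rangle$ is constant on slice leaves, then its unique maximum point $v$ on the sphere of radius $|v|$ is a slice leaf. So $V_0$ is a subspace, and the last assertion follows from (F2). The function $df_x(v)=\lim_{t\downarrow0}(f(\exp tv)-f(x))/t$ is constant on slice leaves, so $\nabla f(x)\in V_0$.

Let $v\in V_0$, and let $\Lambda,\Lambda'$ be the slice leaves of $w$ and $w+v$. Their projections to $V_0$ are single points differing by $v$. Their distance is therefore $|v|$, and it is realized only by pairs differing by $v$. Equidistance gives $\Lambda'=\Lambda+v$. ∎

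Put $s=\dim V_0$. This is the rank of the differentials of smooth basic functions at $x$. The *strata* are the connected components of the level sets of $s$ on $X$.

In the slice, $s$ is invariant under positive scalings and under translations by $V_0$. It equals $\dim V_0$ on $V_0$. It is larger elsewhere, because the squared distance to $V_0$ supplies another independent differential. Consequently:

- Each stratum $S$ is a smooth manifold of dimension $s$, with charts given by smooth basic functions. Its preimage $\tilde S\subset M$ is a submanifold.
- The set $\overline S\setminus S$ is a union of strata of smaller dimension. Near each of its points, $\overline S$ is a cone, and the point is the end of a radial segment in $S$.
- Gradients of basic functions are tangent to $\tilde S$. So $p\in S$ is critical for $f$ exactly when it is critical for $f|_S$.
- The group $\mathcal G$ preserves each stratum.

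For regular $\mathcal F$, smooth basic functions are the $O(q)$-invariant smooth functions on Molino's basic manifold. Our strata are therefore the components of its orbit type strata, as in [HT, §6].

The tangent cone of $X$ at $L$ is the space of slice leaves. Its maximal Euclidean factor is $V_0$, since two slice leaves of the unit sphere at distance $2$ must be antipodal points. So our strata are also those of Kapovitch and Lytchak, and we have:

**(F4)** The closure of each stratum is an extremal subset of the compact Alexandrov space $X$ [KL, Theorem 1.6]. There are finitely many extremal subsets [PP, 3.6], and hence finitely many strata.

Near a compact part of $\tilde S$, let $r$ be the distance to $\tilde S$ and $\pi$ the nearest point projection. By equidistance, $r$ is basic and $\pi$ sends leaf closures into leaf closures. For smooth $g$ on $S$, the functions $g\circ\pi$ and $r^2$ are thus smooth and basic there, with orthogonal gradients.

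Call a vector field *admissible* if it is a finite sum $\sum a_i\nabla b_i$ with $a_i,b_i$ smooth and basic. Such a field maps smooth basic functions to basic functions, and induces a field on each stratum.

**Lemma 2.2.** *The flow of an admissible field lies in $\mathcal G$. Every compactly supported field on a stratum is induced by an admissible field supported in any given neighbourhood of its support.*

*Proof.* The union $M_k$ of the $k$-dimensional leaves is a submanifold on which $\mathcal F$ is a regular Riemannian foliation. Its tangent space at $x$ contains the point leaves of the infinitesimal foliation of $\mathcal F$ at $x$ [Mo, Ch. 6]. For smooth basic $b$, the argument of Lemma 2.1 shows that $\nabla b(x)$ is such a point leaf. So admissible fields are tangent to each $M_k$.

The sets $\bigcup_{i\le k}M_i$ are closed, so by induction on $k$ the flows preserve each $M_k$. On a regular Riemannian foliation, $\sum a_i\nabla b_i$ is projectable, and its flow permutes the leaves.

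For the second assertion, the gradients of the chart functions induce local frames on the stratum. Expand the given field in these frames using a partition of unity. Then extend the coefficients using $\pi$ and basic cutoffs. ∎

## 3. The lower bound

**Lemma 3.1.** *Let $f$ be a basic $C^1$ function with finitely many critical values $c_i$. Let $U_i\subset X$ be an open neighbourhood of the critical set at level $c_i$. Then $X=\bigcup_i h_i(U_i)$ for some $h_i\in\mathcal G$.*

*Proof.* Call $c$ *covered* if $\{f\le c\}\subset\bigcup_{c_i\le c}h_i(U_i)$ for some $h_i\in\mathcal G$. Numbers below $\min f$ are covered. By compactness, if $c$ is covered then so are all slightly larger numbers. It remains to show that $c$ is covered if all smaller numbers are.

Put $U=U_i$ if $c=c_i$, and $U=\emptyset$ otherwise. By Lemma 2.1 and a basic partition of unity, there is an admissible $Y$ with $Yf\le0$ everywhere and $Yf<0$ on $f^{-1}(c)\setminus U$. Its time-one map $\varphi\in\mathcal G$ sends the compact set $\{f\le c\}\setminus U$ into $\{f\le c'\}$ for some $c'<c$. Apply $\varphi^{-1}$ to a cover for $c'$, and add $U$. ∎

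**Lemma 3.2.** *If $C$ is engulfing and $X'\subset X$ is a closed union of strata, then $|C\cap X'|\ge\operatorname{cat}(X')$.*

*Proof.* Take small tubes $U_c$, disjoint from $X'$ when $c\notin X'$. For $c\in X'$, the set $h_c(U_c)\cap X'=h_c(U_c\cap X')$ is homeomorphic to a cone. These contractible open sets cover $X'$. ∎

*Proof of Theorem A(1).* A finite critical set is engulfing by Lemma 3.1. An engulfing set meets every closed stratum by Lemma 3.2. If $U$ is a small tube and $h\in\mathcal G$, then $h(U)$ moves into a leaf closure by undoing the isotopy and applying (F3). Hence $\operatorname{cat}^e\le\operatorname{tcat}$. ∎

The finiteness statement of [HT] also extends. Finitely many tubes cover $M$, so $\operatorname{cat}^e(\mathcal F)<\infty$. If $\operatorname{cat}(\mathcal F)<\infty$, then every leaf closure can be moved into a leaf. Concatenating homotopies then gives $\operatorname{cat}(\mathcal F)=\operatorname{cat}^e(\mathcal F)$.

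## 4. Functions with few critical leaf closures

We prove Theorem A(2). The case $d=0$ is trivial, so assume $d\ge1$. As in [Ta], we order the critical points by index and merge those on one level. The new difficulty is that they lie in different strata.

### 4.1. Good functions

Let $f$ be smooth and basic, and let $p$ be a critical point in a stratum $S$ of dimension $s$. We use coordinates $x_1,\dots,x_s$ on $S$ centred at $p$, extended by $\pi$. Call $f$ *good* if the following two conditions hold.

- Each $Z\in\mathcal B$ contains one designated critical point, its *summit*, near which $f=f(p)-|x|^2-r^2$. We assign index $d+1$ to summits.
- Near every other critical point,
$$f=f(p)-x_1^2-\dots-x_j^2+x_{j+1}^2+\dots+x_s^2+r^2.$$
Here $j$ is the *index* of $p$.

The second form is that of special, or stable, equivariant Morse functions [May, BL]. Critical points of either form are isolated in $X$. List the strata as $S_1,S_2,\dots$ in order of nondecreasing dimension.

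**Lemma 4.1.** *Suppose a smooth basic $f$ satisfies these conditions along $S_1,\dots,S_{k-1}$. Let $g$ be a Morse function on $S_k$ equal to $f$ off a compact set, with a chosen local maximum if $S_k\in\mathcal B$. Then some good function equals $f$ near $S_1\cup\dots\cup S_{k-1}$ and equals $g$ on $S_k$. Such a $g$ always exists. In particular, good functions exist.*

*Proof.* Critical points of $f$ cannot accumulate on $\overline{S_k}\setminus S_k$. So $f|_{S_k}$ has compact critical set, and $g$ exists by ordinary Morse approximation.

Choose a smooth $\sigma$ on $S_k$ equal to $-1$ near the chosen maximum and to $1$ near the other critical points of $g$. Choose a basic cutoff $\chi$, supported in a tube over a compact part of $S_k$, equal to $1$ near $\operatorname{supp}(g-f|_{S_k})$ and near the critical points of $g$. Then
$$f+\chi\cdot\bigl(g\circ\pi+(\sigma\circ\pi)r^2-f\bigr)$$
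equals $g$ on $S_k$ and satisfies the conditions along $S_1,\dots,S_k$. Repeat for the later strata. ∎

An admissible field $Y$ is *gradient-like* for a good $f$ if $Yf>0$ off the critical set, and near each critical point
$$Yx_i=\pm x_i,\qquad Y(r^2)=\pm2r^2,$$
with the signs of the normal form.

Such fields exist. The matrix $\langle\nabla x_i,\nabla x_k\rangle$ is basic and invertible, so there are basic combinations $e_i$ of the $\nabla x_k$ with $e_ix_k=\delta_{ik}$ and $e_i(r^2)=0$. Patch the fields $\sum\pm x_ie_i\pm\frac12\nabla r^2$ with $\nabla f$.

Every trajectory in $X$ converges to critical points at both ends. Let $D(p)$ be the set of points with forward limit $p$, and $A(p)$ the set with backward limit $p$. The local equations give two facts.

- Suppose $p\in S$ has index $j$ and is not a summit. Then $D(p)$ is a $j$-dimensional immersed submanifold of $S$. Near $p$, the local ascending set is $\{x_1=\dots=x_j=0\}$. Since the $e_i$ are tangent to all strata, $A(p)$ meets every stratum in a countable union of submanifolds of codimension $j$.
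- If $p$ is a summit, then $D(p)$ is open in $X$ and $A(p)=\{p\}$.

**Lemma 4.2.** *Without changing its critical points or their indices, a good function can be changed into a good function with $f(p)=\operatorname{ind}p$ at every critical point.*

*Proof.* Add small constants near the critical points to make their values distinct. We first arrange that indices strictly increase along connecting trajectories.

Treat the non-summits in increasing order of value. Let $p\in S$ have index $j$ and value $c$. For small $\varepsilon$, the set $D(p)$ meets the manifold $\Lambda=S\cap f^{-1}(c-2\varepsilon)$ in a compact $(j-1)$-sphere. The sets $A(u)$ with $\operatorname{ind}u\ge j$ meet $\Lambda$ in countably many submanifolds of codimension at least $j$. By general position, a compactly supported isotopy of $\Lambda$ moves the sphere off them.

The flow identifies $S\cap f^{-1}[c-2\varepsilon,c-\varepsilon]$ with $\Lambda\times[0,1]$. So the isotopy can be realized by adding to $Y|_S$ a field $\xi$ tangent to the levels and compactly supported inside this slab. Extend $\xi$ to an admissible field $\tilde\xi$ supported between these two levels, and replace $Y$ by
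$$Y+\tilde\xi-\frac{\tilde\xi f}{Yf}\,Y.$$
This leaves $Yf$ unchanged and does not affect the earlier steps.

Now use the rearrangement argument of [Mi, 4.1 and 4.2]. Suppose a slab $f^{-1}[a,b]$ contains just two critical levels, with no trajectory joining them. That argument moves their values to any numbers in $(a,b)$, keeps $Y$ gradient-like, and changes $f$ by constants near the critical points. The new function has the form $G(f,\mu)$. Here $\mu$ is constant on trajectories, equals $0$ near those attached to the first critical level, and equals $1$ near those attached to the second.

Choose $\mu$ basic on $f^{-1}(a)$. It is then basic on the slab by Lemma 2.2, so the new function is basic. Repeating this sorts the critical points by index, with equal indices on equal levels. Finally, compose with an increasing diffeomorphism of $\mathbb R$ that is a suitable translation near each critical value. ∎

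### 4.2. Removing extrema

We use Morse's cancellation theorem in the local form of [La]. Suppose that one descending branch of an index-one point of a Morse function ends at a local minimum, and that the other reaches a value below that minimum. Then the two critical points can be removed, without creating others, by a change in an arbitrarily small neighbourhood of a compact arc along these branches.

We also use a standard consequence of general position. Removing countably many submanifolds of codimension at least $2$ from a connected manifold leaves a path-connected set.

**Lemma 4.3.** *There is a good function with $f(p)=\operatorname{ind}p$ that has exactly $\alpha$ points of index $0$, and in which every other non-summit $p\in S$ satisfies $1\le\operatorname{ind}p\le\dim S-1$.*

*Proof.* Choose a good function whose numbers of critical points in $S_1,S_2,\dots$ form a lexicographically minimal sequence. Apply Lemma 4.2. By Lemma 4.1, no compactly supported change of $f|_S$ to a Morse function can reduce its number of critical points, provided a local maximum is kept when $S\in\mathcal B$.

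Vertices have index $0$. A one-dimensional stratum belongs to $\mathcal B$. If it is a circle, minimality leaves only its summit and one minimum. If it is an interval, then $f$ increases away from the vertices at its ends, and minimality leaves only its summit. Now let $s=\dim S\ge2$.

*Minima.* Suppose $p_0\in S$ has index $0$ and $\overline S$ contains another point $p_0'$ of index $0$. Remove from $S$ the sets $A(u)$ with $\operatorname{ind}u\ge2$. The remainder $S'$ is connected, and it is the union of the sets $A(u)\cap S$ with $\operatorname{ind}u\le1$.

If $\operatorname{ind}u=0$, then $A(u)$ is open. If $\operatorname{ind}u=1$, the two branches of $D(u)$ descend to points $u',u''$ of index $0$, and $A(u)\cup A(u')\cup A(u'')$ is a neighbourhood of $A(u)$.

Suppose that no index-one point in $\overline S$ has exactly one branch descending to $p_0$. Take the union of $A(p_0)$ with those $A(u)$ for which both branches descend to $p_0$. Its intersection with $S'$ is nonempty, open and closed in $S'$. But it misses the nonempty set $A(p_0')\cap S$, which is impossible.

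So some $p_1\in\overline S$ of index $1$ has exactly one such branch. Since $p_0$ lies in the closure of the stratum of $p_1$, we have $p_1\in S$. Raise the value at $p_0$ slightly and cancel $p_0,p_1$ in $S$. This contradicts minimality.

Every nonempty closed union of strata contains a point of index $0$, namely a minimum point of $f$ on it. It follows that each closed stratum contains exactly one such point, and the other strata contain none.

*Maxima.* Suppose $p_0\in S$ is a non-summit of index $s$. Reverse the preceding argument inside $S$. After removing the sets $D(u)$ with $\operatorname{ind}u\le s-2$, the remainder is connected. It is the union of the sets $D(u)\cap S$, where $u$ is a summit or a point of $S$ of index $s-1$ or $s$.

The closure $\overline S$ contains a member of $\mathcal B$, whose summit plays the role of $p_0'$. We obtain $p_1\in S$ of index $s-1$, exactly one of whose two ascending branches in $S$ ends at $p_0$. Lower the value at $p_0$ slightly and apply cancellation to $-f|_S$. This again contradicts minimality. ∎

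### 4.3. Cellular sets

Call a compact set $K\subset X$ *cellular at* $z\in K$ if, for all neighbourhoods $U$ of $K$ and $O$ of $z$, some $h\in\mathcal G$ supported in $U$ satisfies $h(z)=z$ and $h(K)\subset O$. A point is cellular. Part (b) below adapts Brown's shrinking argument [Br].

**Lemma 4.4.** *Let $K$ be cellular at $z$.*

*(a) Let $\gamma:[0,1)\to S\setminus K$ be a smooth embedding into a stratum, converging to a point of $K$. Then $K\cup\gamma[0,1)$ is cellular at $z$.*

*(b) Suppose a smooth basic $f$ is constant on $K$, and let $U$ be a neighbourhood of $K$. There is a diffeomorphism $\Phi:M\setminus K\to M\setminus z$, sending leaves to leaves and equal to the identity outside $U$, such that $f\circ\Phi^{-1}$ extends continuously over $z$.*

*Proof.* (a) Given $U\supset K\cup\gamma[0,1)$ and $O$, both open, choose $h$ for $K$. Then $\gamma[t_0,1)\subset h^{-1}(O)$ for some $t_0$. Take a field on $S$ with compact support in $U\setminus K$ that is a nonnegative multiple of $\gamma'$ along $\gamma$ and is nonzero on $\gamma[0,t_0]$. Extend it by Lemma 2.2, keeping its support in $U\setminus K$. For large time, its flow $\varphi$ moves $\gamma[0,1)$ into $\gamma[t_0,1)$. Then $h\circ\varphi$ works.

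(b) Choose decreasing open neighbourhoods $O_n$ shrinking to $z$. Start with $H_0=\mathrm{id}$ and an open $U_1$ with $K\subset U_1\subset U$. Choose $h_n\in\mathcal G$ supported in $U_n$, fixing $z$, with $h_n(K)\subset H_{n-1}^{-1}(O_n)$. Put $H_n=H_{n-1}h_n$. Then choose an open neighbourhood $U_{n+1}\subset U_n$ of $K$, within distance $1/n$ of $K$, with $H_n(U_{n+1})\subset O_n$.

For $k\ge n$ we have $H_k=H_n$ outside $U_{n+1}$, and $H_k(U_{n+1})=H_n(U_{n+1})$. So $H_n$ is locally eventually constant on $M\setminus K$. Its limit $\Phi$ is a diffeomorphism onto $M\setminus\bigcap_nH_n(U_{n+1})=M\setminus z$. On $H_n(U_{n+1})\setminus z$, the function $f\circ\Phi^{-1}$ takes values in $f(U_{n+1})$. This proves continuity. ∎

**Lemma 4.5.** *Let $f$ be as in Lemma 4.3, and let $1\le j\le d-1$. The critical points of index $j$ lie in a union of $\beta$ disjoint cellular subsets of $f^{-1}(j)$.*

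*Proof.* Each $Z\in\mathcal B$ contains a summit, and its closure contains a point of value $0$. So we can choose $z_Z\in Z$ with $f(z_Z)=j$. Put
$$X^\circ=X\setminus\Bigl(\bigcup_{\operatorname{ind}u>j}A(u)\ \cup\bigcup_{\operatorname{ind}u<j}D(u)\Bigr).$$
This set contains $\{|f-j|<1\}$. For $y\in X^\circ$, the closure of the trajectory of $y$ meets $f^{-1}(j)$ in one point $\rho(y)$.

The map $\rho$ is continuous. Where $\rho(y)$ is regular, this follows from transversality. Near a critical point of index $j$, put $a=|(x_1,\dots,x_j)|$ and $b=|(x_{j+1},\dots,x_s,r)|$. The flow multiplies $a$ by $e^{-t}$ and $b$ by $e^t$. So flowing to the level $a=b$ does not increase $\max(a,b)$. As $\rho$ is constant on trajectories, this gives continuity at the remaining points.

Let $p\in S$ have index $j$, so that $1\le j\le\dim S-1$. The sets removed from $S$ have codimension at least $2$, so $S\cap X^\circ$ is path-connected. Choose $Z\in\mathcal B$ in $\overline S$. Ending with a short radial segment if necessary, we can join $p$ to $z_Z$ by a path in $(S\cap X^\circ)\cup\{z_Z\}$. Applying $\rho$ gives:

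$(*)$ There is a path in $f^{-1}(j)$ from $p$ to $z_Z$. Each of its points lies in $S$, is a critical point in $\overline S\setminus S$, or equals $z_Z$.

Start with the $\beta$ cellular sets $\{z_Z\}$, and enlarge them as follows. Let $K$ be their current union. If some critical point of index $j$ lies outside $K$, choose one whose stratum $S$ has least dimension. Follow the path $(*)$ until it first meets $K$. Before that time it stays in $S$. Discard the part before its last earlier visit to a critical point $p'$.

The interior of the remaining path lies in the manifold of regular points of $(S\cap f^{-1}(j))\setminus K$. In a Morse chart at $p'$ the level set is a cone. Replace the part before the last exit from a small ball about $p'$ by a radial segment. Approximate the rest by a locally finite polygonal path with the same limit, erase loops, and round corners.

This gives a smooth embedding $\gamma:[0,1)\to S\setminus K$, lying in the level $j$, that starts at $p'$ and converges to a point of $K$. Attach it using Lemma 4.4(a). The sets remain disjoint and cellular, and they contain one more critical point. After finitely many steps they contain all of them. ∎

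### 4.4. Smoothing

The following is a foliated form of a lemma of Takens [Ta].

**Lemma 4.6.** *Let $C\subset X$ be finite. Let $g$ be a continuous basic function that is smooth and has no critical points on $M\setminus C$. Then some smooth basic function has its critical set in $C$.*

*Proof.* On $M\setminus C$ put $Y=\nabla g/|\nabla g|^2$. This field is locally admissible, and $Yg=1$. Put $T=g^{-1}(g(C))$.

Choose smooth nondecreasing functions $\lambda_n$ whose derivatives have compact support in $\mathbb R\setminus g(C)$, and such that the sets $\{\lambda_n'>0\}$ cover $\mathbb R\setminus g(C)$. Each $\lambda_n\circ g$ is smooth on $M$. For sufficiently small $\varepsilon_n>0$, the series $f_0=\sum\varepsilon_n\lambda_n\circ g$ converges in $C^\infty$. Then $Yf_0\ge0$, with strict inequality off $T$.

Let $y\in T\setminus C$ and $c=g(y)$. Take a smooth basic $\psi\ge0$ on $g^{-1}(c)\setminus C$, compactly supported and positive at $y$. Extend it to be constant on the trajectories of $Y$ for $|g-c|<\eta$. Here $\eta$ is small, and in particular is less than the gaps in $g(C)$. Let $\theta$ be smooth, supported in $(-\eta,\eta)$, with $\theta(t)=t$ near $0$.

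The function $k=\psi\cdot\theta(g-c)$ is smooth and basic on $M$, and $Yk=\psi\,\theta'(g-c)$. So $Yk(y)>0$, and $Yk\ge0$ outside a compact set disjoint from $T$.

Choose countably many such functions $k_1,k_2,\dots$ for which the sets $\{Yk_n>0\}$ cover $T\setminus C$. Choose $\delta_n>0$ so small that $\sum\delta_nk_n$ converges in $C^\infty$ and $\delta_nYk_n\ge-2^{-n-1}Yf_0$. Then $f=f_0+\sum\delta_nk_n$ satisfies $Yf>0$ on $M\setminus C$. ∎

*Proof of Theorem A(2).* Take $f$ from Lemma 4.3. Its critical points are $\alpha$ minima, $\beta$ summits, and points in the $(d-1)\beta$ disjoint cellular sets of Lemma 4.5. Apply Lemma 4.4(b) to these sets, in disjoint neighbourhoods avoiding the minima and summits. The result is a continuous basic function that is smooth and regular outside $\alpha+d\beta$ points of $X$. Apply Lemma 4.6. ∎

## 5. Counting strata

Fujioka [Fu] bounded the number of extremal subsets of a nonnegatively curved Alexandrov space by a constant depending on its dimension. For disjoint subsets we prove an explicit bound, using the method of scales from Gromov's Betti number theorem [Gr].

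Recall that $z\neq y$ is *critical for $y$* if every direction at $z$ makes an angle at most $\pi/2$ with some shortest path to $y$. If $E$ is extremal and $y\notin E$, then by definition each nearest point of $E$ to $y$ is critical for $y$.

**Lemma 5.1.** *A compact nonnegatively curved Alexandrov space of dimension $n\ge1$ contains at most $3^{16n^2}$ pairwise disjoint nonempty extremal subsets.*

*Proof.* *Step 1.* Suppose $z_1,\dots,z_l$ are critical for $y$ and $|yz_{i+1}|\le|yz_i|/3$. We show that $l\le4n$.

Fix shortest paths from $y$ to the $z_i$. For $i<j$, let $\theta$ be their angle, and put $a=|yz_j|$, $b=|yz_i|$, $c=|z_iz_j|$. Hinge comparison at $z_j$ and at $y$ gives
$$b^2\le a^2+c^2,\qquad c^2\le a^2+b^2-2ab\cos\theta.$$
Hence $\cos\theta\le a/b\le3^{i-j}$.

The space of directions at $y$ admits a noncontracting map to $S^{n-1}$ [BBI, §10.6]. So we get $l$ unit vectors in $\mathbb R^n$ whose Gram matrix satisfies $G_{ij}\le3^{-|i-j|}$. Its positive entries sum to at most $2l$, and the sum of all its entries is nonnegative. Therefore $\sum|G_{ij}|\le4l$, and
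$$l^2=(\operatorname{tr}G)^2\le n\sum G_{ij}^2\le4nl.$$

*Step 2.* By volume comparison, a closed ball of radius $r$ is covered by at most $81^n$ balls of radius $r/20$ centred in it. Suppose $E_1,\dots,E_\nu$ are disjoint nonempty extremal subsets with $\nu>81^{4n^2}=3^{16n^2}$.

We construct index sets $I_k$, points $y_k$ and radii $\rho_k$ with
$$|I_k|\ge\nu\,81^{-nk},\qquad F_k(y_k)\le\rho_k,\qquad\text{where }F_k(w)=\max_{i\in I_k}\operatorname{dist}(w,E_i).$$
Start with all the indices, any point $y_0$, and $\rho_0$ equal to the diameter.

For $k\le4n$, let $w_k$ minimize $F_k(w)+\frac12|wy_k|$, and put $r_k=F_k(w_k)$. Since $|I_k|\ge2$ and the sets are disjoint, $r_k>0$. Minimality gives
$$|w_ky_k|\le2(\rho_k-r_k),\qquad F_k(w)\ge r_k-\tfrac12|ww_k|\quad\text{for all }w.$$
Put $\rho_{k+1}=r_k/20$, and cover $\overline B(w_k,r_k)$ as above. One of the small balls meets at least $|I_k|\,81^{-n}$ of the sets $E_i$, $i\in I_k$. This defines its centre $y_{k+1}$ and the set $I_{k+1}$.

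Put $y=y_{4n+1}$. If $|yy_{k+1}|\le2\rho_{k+1}$, then $|yw_k|\le1.1\,r_k$, and hence $|yy_k|\le2\rho_k$. By downward induction these inequalities hold for all $k\le 4n$. Consequently
$$F_k(y)\ge0.45\,r_k=9\rho_{k+1}\ge3F_{k+1}(y).$$
Each of the positive numbers $F_0(y),\dots,F_{4n}(y)$ is the distance from $y$ to an extremal subset, and hence to a point critical for $y$. This contradicts Step 1. ∎

*Proof of Theorem A(3).* Each $Z\in\mathcal B$ is closed or has a vertex in its closure. If there are no vertices, $\mathcal B$ is the set of closed strata, so $\beta=\alpha$. If $d\le1$, then $\beta\le1$.

Let $d\ge2$ and let $p$ be a vertex. The space of directions $\Sigma_pX$ has dimension $d-1$ and curvature at least $1$. If $Z\in\mathcal B$ and $p\in\overline Z$, then $\Sigma_p\overline Z$ is a nonempty extremal subset of it. This follows from (F4), because spaces of directions of extremal subsets are extremal [PP; Fu, §2.2].

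The closures of distinct members of $\mathcal B$ meet only in vertices, and they are cones near $p$. So these extremal subsets are disjoint. By Lemma 5.1, each vertex lies in the closure of at most $3^{16(d-1)^2}$ members of $\mathcal B$. Summing over the closed strata gives the bound on $\beta$. ∎

The final assertion of Theorem A follows from $\alpha\le\operatorname{tcat}$ and $1+d\,3^{16(d-1)^2}\le3^{16d^2}$.

## 6. Proof of Theorem B

The estimate for $N$ follows from $\binom{2m}{m}\ge4^m/(2\sqrt m)$.

**The group.** The construction uses the degree filtration of Boolean polynomials, that is, the Reed–Muller codes. Let $V$ be the Euclidean space of real functions on $\mathbb F_2^{2m}$. Let $\Gamma\subset O(V)$ be the finite group generated by the translations $\tau_a$ and by the multiplications by $(-1)^R$, where $R$ is a polynomial over $\mathbb F_2$ of degree less than $m$. It contains $-1$.

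Let $P$ range over the $N$ sums of distinct squarefree monomials of degree $m$, including the empty sum. Put $v_P=2^{-m}(-1)^P$. Since $\tau_aP-P$ has degree less than $m$, the orbit of $v_P$ consists of the vectors $2^{-m}(-1)^{P+R}$ with $\deg R<m$. So the unit vectors $v_P$ lie in distinct orbits.

The stabilizer $H_P$ of $v_P$ contains the elements $(-1)^P\tau_a(-1)^P\in\Gamma$. Only constant functions are fixed by all translations, so $V^{H_P}=\mathbb Rv_P$.

Let $W=V\oplus V$, which has dimension $q$. Then $W_P=W^{H_P}$ is a plane, and its nonzero vectors have stabilizer $H_P$. If $\gamma W_P\cap W_{P'}\ne0$ for some $\gamma\in\Gamma$, then $P=P'$ and $\gamma$ acts on $W_P$ by $\pm1$.

**The manifold.** Let $\mathcal O=\bigcup_P\Gamma(v_P,0)$. Choose $0<\delta<1/10$ so that the closed $\delta$-balls about the points of $\mathcal O$ are disjoint. Let $b$ be a smooth nonincreasing function on $[0,\infty)$ that is constant near $0$, greater than $4$ on $[0,\delta/2]$, convex on $[\delta/2,\delta]$, and zero on $[\delta,\infty)$. Put
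$$h(w)=4-|w|^2-\sum_{a\in\mathcal O}b(|w-a|),\qquad Q=\{(w,t)\in W\times\mathbb R:t^2=h(w)\}.$$

A nonzero critical point of $h$ in $\{h\ge0\}$ has the form $(1+u)a$, where $a\in\mathcal O$, $u\in(\delta/2,\delta)$ and $2(1+u)=-b'(u)$. On this interval $-b'$ decreases from at least $8/\delta$ to $0$, so there is exactly one solution $u_0$. Convexity gives $b(u_0)\le\delta|b'(u_0)|<1$. Thus $h$ has the same positive value at all these points.

It follows that $0$ is a regular value of $h$, and $Q$ is a closed $\Gamma$-manifold of dimension $q$. The function $t$ on $Q$ has four critical values. Its critical orbits are the two poles $(0,\pm2)$ and $2N$ others.

At $(1+u_0)a$, the function $h$ has a strict local minimum along the sphere $|w|=1+u_0$. Also, $\nabla h$ is tangent to $W_P$ along $W_P$. So $0$ is the only local maximum of $h$, or of $h|_{W_P}$, in $\{h\ge0\}$. Hence $\{h\ge0\}$ and $\Delta_P=\{h\ge0\}\cap W_P$ are connected. So are their doubles $Q$ and $Q^{H_P}$.

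Choose a closed connected surface $B$ with a free $\Gamma$-action, for example a regular cover of a surface of large genus. Foliate $M=(B\times Q)/\Gamma$ by the images of the sets $B\times\{y\}$. This is a regular Riemannian foliation of codimension $q$ with compact leaves, and $X=Q/\Gamma$. The basic function $t$ shows that $\operatorname{Crit}(\mathcal F)\le2N+2$.

**The transverse category.** A small invariant neighbourhood of the critical set at one level retracts equivariantly onto that set. Each critical orbit other than a pole contains a point with stabilizer $H_P$ for some $P$. A smooth path in $Q^{H_P}$ moves this orbit equivariantly to $(0,2)$.

So each of the four neighbourhoods can be moved into one leaf by a foliated homotopy. The same holds for their images under $\mathcal G$. Lemma 3.1 gives $\operatorname{cat}(\mathcal F)\le4$. The leaves are compact, so $\operatorname{cat}^e(\mathcal F)=\operatorname{cat}(\mathcal F)$.

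**The tubular category.** The poles are vertices, because $-1\in\Gamma$. Let $X_P$ be the image of $Q^{H_P}$ in $X$. It is a closed union of strata, consisting of one two-dimensional stratum and the two poles. Distinct sets $X_P$ meet only at the poles.

The space $X_P$ is the double of $\Delta_P/\{\pm1\}$, a compact connected surface in $W_P/\{\pm1\}\cong\mathbb R^2$. This surface has at least two boundary circles, because $h<0$ at $(v_P,0)$, $h>0$ on $|w|=3/2$, and $h<0$ for $|w|>2$. Thus $X_P$ is a closed orientable surface of positive genus, and $\operatorname{cat}(X_P)=3$.

By Lemma 3.2, an engulfing set contains both poles and at least one further point of each $X_P$. Hence $\operatorname{tcat}(\mathcal F)\ge N+2$. ∎
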